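\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\can}{\mathbf{L}}
\newcommand{\dom}{\mathbf{D}}
\newcommand{\Iuf}{I_{\mathsf{uf}}}
\newcommand{\If}{I_{\mathsf{f}}}
\newcommand{\qO}{\mathsf{A}_q}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cor}{\operatorname{\mathsf{cor}}}
\newcommand{\up}{\mathsf{up}}

\begin{document}

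\title[Dual canonical bases are common triangular bases]{A short proof that dual canonical bases are common triangular bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qin's theorem that the dual canonical basis of a quantum unipotent subgroup of symmetrizable Kac--Moody type becomes the common triangular basis after localization and rescaling, and hence contains the quantum cluster monomials. We show directly that triangularity survives one mutation. The argument uses only Laurent polynomials. It needs no twist automorphism, categorification or sign-coherence theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

One aim of Fomin and Zelevinsky in defining cluster algebras \cite{FZ02} was to produce dual canonical basis elements by an explicit recursion. Let $\frg$ be a symmetrizable Kac--Moody algebra and $w$ an element of its Weyl group. The quantum unipotent subgroup $\qO[N_-(w)]$ has a dual canonical basis \cite{Kim12}, and it is a quantum cluster algebra \cite{GLS13,GY17,GY21}. Kimura's quantization conjecture \cite[Conjecture 1.1]{Kim12} predicts that the quantum cluster monomials lie in this basis, up to powers of $q^{1/2}$.

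For symmetric $\frg$, the conjecture was proved in many cases by Qin \cite{Qin17}, and in all cases by Kang, Kashiwara, Kim and Oh \cite{KKKO18}. Qin \cite{Qin20} settled the symmetrizable case by proving more: the localized dual canonical basis is the \emph{common triangular basis}. A condensed account is given in \cite{Qin23}. McNamara \cite{McN21} deduced the conjecture from \cite{KKKO18} by folding. Recently, Fei and Liu \cite{FL26} constructed the common triangular basis of every quantum upper cluster algebra with a reddening sequence. A seed has at most one triangular basis, so their result gives another proof of Qin's theorem once it is combined with the triangularity of the dual canonical basis in the initial seed \cite[Section 9.1]{Qin17}.

The purpose of this paper is to give an elementary proof of Qin's theorem in its full strength.

\subsection{Notions, main results and comments}

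\subsubsection*{Triangular bases}

Put $v=q^{1/2}$. A triangular basis for a seed $t$ is a bar-invariant basis whose elements are labeled by their leading Laurent monomials in $t$. It contains the cluster monomials of $t$ and of a shifted seed $t[1]$. Its main property is that left multiplication by a variable of $t$, once normalized, translates the labels modulo $v^{-1}$. The basis is called common if it is triangular for every seed and its labels change by the tropical mutation rule. See Definition \ref{def:triangular}.

\subsubsection*{Main results and comments}

\begin{Thm}[Main theorem, {\cite[Theorems 9.5.1, 9.5.2]{Qin20}}]\label{thm:main}
For every symmetrizable Kac--Moody algebra $\frg$ and every $w$, the rescaled and localized dual canonical basis of $\qO[N_-(w)]$ is the common triangular basis of the associated quantum cluster algebra. In particular, the quantization conjecture holds.
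\end{Thm}

The part of the proof that concerns cluster algebras is general.

\begin{Thm}[One seed suffices]\label{thm:one_seed}
If a quantum cluster algebra has a triangular basis for one seed, then this basis is the common triangular basis.
\end{Thm}

Here is the idea. Mutate both $t$ and $t[1]$ at a vertex $k$. Let $V$ and $W$ be the products of the unfrozen variables of $t$ and of $t[1]$ that do not change, and consider the operator
\[
\Theta(Z)=V*Z*W.
\]
It acts triangularly on the basis, because it involves only old variables. Up to powers of $v$, it commutes with left multiplication by the new variable of $t$ and with right multiplication by the new variable of $t[1]$. The diagonal entries of $\Theta$ are powers of $v$ that decrease in every direction other than $k$. Comparing matrix entries therefore shows that the two new multiplications are triangular as soon as they are triangular in the direction $k$. This last point is a calculation with one exchange relation.

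\begin{Rem}[Main ingredients]
Three things are quoted: the basic properties of quantum seeds \cite{BZ05}, Kimura's results on the dual PBW basis and on quantum minors (Theorem \ref{thm:Kimura}), and the cluster structure of Goodearl and Yakimov (Theorem \ref{thm:GY}). Everything else is proved here, including the triangularity in the initial seed.
\end{Rem}

\begin{Rem}[Earlier proofs]
In \cite[Proposition 6.4.3]{Qin20}, the passage to an adjacent seed is conditional: the basis must already contain the powers of the two new cluster variables. To secure this in all seeds, Qin uses the twist automorphism of \cite{KO21}, a correction technique for similar seeds, and support estimates along an infinite chain of shifted seeds. Here the passage is unconditional, so none of these tools is needed.

Fei and Liu prove an existence theorem, which we do not, and for upper cluster algebras Theorem \ref{thm:one_seed} also follows from their work. They define a lattice by $v^{-1}$-adic limits of products of cluster monomials of $t$ and $t[1]$, and show that it does not depend on $t$. They then construct bar-invariant formal series in an auxiliary seed and prove that these series are finite. Their products are iterates of an operator like $\Theta$, and the same decay of powers of $v$ underlies both arguments. We apply $\Theta$ once and take no limit.

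Both of these proofs use sign-coherence, which is known through representation theory or through scattering diagrams \cite{GHKK18}. We replace it by a short observation on Newton polytopes (Lemma \ref{lem:ray}).
\end{Rem}

\begin{Rem}[Borrowed ideas]
The framework, the use of $t[1]$, and the induction along mutations are Qin's \cite{Qin17,Qin20}. Proposition \ref{prop:compatible} is a finite version of a bar-invariance argument in the proof of \cite[Proposition 6.4.3]{Qin20}. Lemma \ref{lem:shift} is known \cite{Qin24}, and the proof given here also appears in the proof of \cite[Lemma 1.2]{FL26}. That shifted seeds can be mutated simultaneously is due to Qin \cite[Proposition 5.1.4]{Qin17} and Muller \cite{Mul16}; we give a different proof. Section \ref{sec:DCB} reproves \cite[Corollary 9.1.9]{Qin17}, in the spirit of the work of Caldero \cite{Cal03} and Kimura \cite{Kim12} on flag minors.
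\end{Rem}

\subsection{Contents}

Section \ref{sec:basics} fixes notation and treats one exchange relation. Section \ref{sec:shift} studies shifted seeds. Section \ref{sec:triangular} contains the main argument and proves Theorem \ref{thm:one_seed}. Section \ref{sec:prereq} states the results on quantum groups that we use, and Section \ref{sec:DCB} proves Theorem \ref{thm:main}.

\section{Basics of cluster algebras}\label{sec:basics}

Put $\kk=\Z[v^{\pm1}]$ and $\mm=v^{-1}\Z[v^{-1}]$. We will often use the fact that an element of $\mm$ fixed by $v\mapsto v^{-1}$ is zero.

\subsection{Seeds and mutation}

Let $I=\Iuf\sqcup\If$ be a finite set of unfrozen and frozen vertices. Denote the unit vectors of $\Z^I$ by $f_i$ and those of $\Z^{\Iuf}$ by $e_k$. We write $[\ ]_+$ for the componentwise positive part.

A quantum seed $t$ \cite{BZ05} consists of elements $X_i$, $i\in I$, of a fixed skew field, an integer $I\times\Iuf$ matrix $\tB=(b_{ik})$, and a skew-symmetric integer form $\lambda$ on $\Z^I$. The $X_i^{\pm1}$ generate a quantum torus $\LP(t)$. It has a $\kk$-basis $X^g$, $g\in\Z^I$, with $X^{f_i}=X_i$ and $X^g*X^h=v^{\lambda(g,h)}X^{g+h}$. Compatibility means that there are positive integers $d_k$ with
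\begin{equation}\label{eq:compatible}
\lambda(g,\tB n)=-\sum_{k\in\Iuf}d_kg_kn_k\qquad(g\in\Z^I,\ n\in\Z^{\Iuf}).
\end{equation}
In particular $\tB$ is injective. Put $\dom=\N^{\Iuf}\oplus\Z^{\If}$. The $X^a$ with $a\in\N^I$ are the cluster monomials of $t$, and those with $a\in\dom$ are the localized cluster monomials.

For $k\in\Iuf$, the mutation $t'=\mu_kt$ replaces $X_k$ by
\begin{equation}\label{eq:mutation}
X_k'=X^{-f_k+[-\tB e_k]_+}+X^{-f_k+[\tB e_k]_+}.
\end{equation}
The new matrix has $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and $b'_{ij}=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+$ otherwise. Mutation is an involution and preserves the $d_j$. Primes will always mark the data of $t'$.

Fix a class $\Delta^+$ of seeds related by mutations and by relabelings of $\Iuf$. The quantum cluster algebra $\cA$ is generated over $\kk$ by the localized cluster monomials of these seeds. By \cite[Sections 5, 6]{BZ05}, it lies in every $\LP(t)$, and there is a single anti-automorphism, the bar involution, which inverts $v$ and fixes the monomials $X^g$ of every seed.

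The next lemma is standard, see for example \cite{GL14}.

\begin{Lem}[Grading]\label{lem:grading}
Grade $\LP(t)$ by $\Z^I/\tB\Z^{\Iuf}$. The variables $X_i(s)$ of any seed $s\in\Delta^+$ are homogeneous, and their classes $\gamma_i$ satisfy $\sum_ib_{ik}(s)\gamma_i=0$ for all $k\in\Iuf$.
\end{Lem}

\begin{proof}
This holds for $s=t$. If it holds for $s$, then $X_k(s)*X_k(\mu_ks)$ is homogeneous by \eqref{eq:mutation}. As $\LP(t)$ is a domain, $X_k(\mu_ks)$ is homogeneous, of class $-\gamma_k+\sum_i[b_{ik}(s)]_+\gamma_i$. Substitution in the rule for matrix mutation gives the relations for $\mu_ks$.
\end{proof}

\subsection{Dominance order and pointedness}

Write $h\preceq_tg$ if $h=g+\tB n$ with $n\in\N^{\Iuf}$, and call $\sum_jn_j$ the \emph{distance} from $g$ to $h$. We omit $t$ when it is clear. An element of $\LP(t)$ is \emph{$g$-pointed}, or pointed of degree $g$, if it lies in $X^g+\sum_{h\prec g}\kk X^h$. If $Z$ is a power of $v$ times a pointed element, we denote that element by $[Z]$. Thus, if $Z_1,Z_2$ are pointed of degrees $g,h$, then $[Z_1*Z_2]=v^{-\lambda(g,h)}Z_1*Z_2$ is $(g+h)$-pointed.

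\begin{Lem}[Leading terms]\label{lem:leading}
Let $Z=\sum_{h\in H}a_hZ_h$ be a finite sum, where $Z_h$ is $h$-pointed and $0\neq a_h\in\kk$. The maximal exponents of $Z$ are the maximal elements $h$ of $H$, and the coefficient of such an $X^h$ in $Z$ is $a_h$. In particular, $Z$ is $g$-pointed if and only if $a_g=1$ and $h\preceq g$ for all $h\in H$.
\end{Lem}

\begin{proof}
Every exponent of $Z$ is dominated by an element of $H$. If $h$ is maximal in $H$, then $X^h$ occurs in no summand other than $a_hZ_h$.
\end{proof}

As a consequence, if $Z_1$ and $Z_1*Z_2$ are pointed up to powers of $v$, then so is $Z_2$. To see this, expand $Z_2$ in monomials and apply the lemma to the elements $[Z_1*X^h]$.

\subsection{One exchange relation}

Let $t'=\mu_kt$. The tropical mutation $\phi\colon\Z^I\to\Z^I$ is defined by $(\phi h)_k=-h_k$ and, for $i\neq k$,
\[
(\phi h)_i=\begin{cases}h_i+[b_{ik}]_+h_k&\text{if }h_k\geq0,\\ h_i+[-b_{ik}]_+h_k&\text{if }h_k\leq0.\end{cases}
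\]
Its inverse is the tropical mutation from $t'$ to $t$. Define
\[
M_h=X^h\quad\text{if }h_k\geq0,\qquad\qquad M_h=X'^{\,\phi h}\quad\text{if }h_k\leq0.
\]
The two formulas agree when $h_k=0$. Exchanging $t$ and $t'$ gives the same elements, with the label $h$ replaced by $\phi h$. By \eqref{eq:mutation} and bar-invariance, $M_h$ is $h$-pointed for $t$, with exponents in $h+\N\tB e_k$, and
\begin{equation}\label{eq:binomial}
M_h=X^h+X^{h+\tB e_k}\qquad\text{if }h_k=-1.
\end{equation}
Symmetrically, $M_h$ is $\phi h$-pointed for $t'$.

\begin{Lem}\label{lem:rank_one}
\begin{enumerate}
\item The $M_h$ form a $\kk$-basis of $\LP(t)\cap\LP(t')$.
\item If $h_kp_k\geq0$, then $[M_h*M_p]=M_{h+p}$.
\item Let $h\in\Z^I$, $i\in I$, and let $p\in\Z^I$ have $p_k\in\{0,-1\}$. Modulo $\sum_\eta\mm M_\eta$, the products $[X_i*M_h]$ and $[M_h*M_p]$ equal $M_{h+f_i}$ and $M_{h+p}$ respectively.
\end{enumerate}
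\end{Lem}

\begin{proof}
(1) The $M_h$ are independent by Lemma \ref{lem:leading}. Let $T$ be the algebra generated by the $X_i^{\pm1}$, $i\neq k$, and let $K$ be its skew field of fractions. Then $\LP(t)=\bigoplus_{r\in\Z}T*X_k^r$ and $\LP(t')=\bigoplus_{r\in\Z}T*X_k'^{\,-r}$. In both sums the $r$-th summand lies in $K*X_k^r$, and the sum of the $K*X_k^r$ is direct. So an element of the intersection has the same components in both decompositions. Expand the $r$-th component in $t$ if $r\geq0$, and in $t'$ if $r<0$.

(2) The two factors are monomials of the same seed, with nonnegative exponents at $k$.

(3) In view of (2), it suffices to prove that
\begin{align*}
[M_h*M_p]&=M_{h+p}+v^{-d_kh_k}M_{h+p+\tB e_k}&&\text{if }h_k>0,\ p_k=-1,\\
[X_k*M_h]&=M_{h+f_k}+v^{d_kh_k}M_{h+f_k+\tB e_k}&&\text{if }h_k<0.
\end{align*}
The first formula follows from \eqref{eq:binomial} and \eqref{eq:compatible}. For the second, take any $p$ with $p_k=-1$ and write $M_h=[M_p*M_{h-p}]$. Expand $X_k*M_p$ by the first formula, and multiply by $M_{h-p}$ using (2). The second term gets the coefficient $v^{-d_k+\lambda(\tB e_k,h-p)}=v^{d_kh_k}$.
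\end{proof}

\section{Injective-reachability}\label{sec:shift}

\subsection{Shifted seeds}

\begin{Def}[Shift \cite{Qin17}]
A seed $s\in\Delta^+$ is a \emph{shift} of $t$ if, for each $j\in\Iuf$, the variable $I_j:=X_j(s)$ is pointed for $t$, of degree in $-f_j+\Z^{\If}$.
\end{Def}

This is the seed denoted by $t[1]$ in \cite{Qin17,Qin20}, with the permutation of $\Iuf$ absorbed into the labeling. Let $G$ be the $I\times I$ matrix such that $Gf_i$ is the degree of $X_i(s)$ for $t$. It fixes the frozen unit vectors, and $(Gm)_j=-m_j$ for $j\in\Iuf$. Comparing leading terms in the commutation relations of $s$, we get $\lambda_s(m,m')=\lambda(Gm,Gm')$, where $\lambda_s$ is the form of $s$. Hence $I^m:=X(s)^m$ is $Gm$-pointed for $m\in\dom$. By \eqref{eq:compatible},
\begin{equation}\label{eq:signs}
\lambda(a,h-g)\leq0\quad\text{and}\quad\lambda(h-g,Gm)\leq0\qquad(h\preceq g,\ \ a,m\in\dom).
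\end{equation}

\begin{Lem}\label{lem:shift}
We have $G\tB(s)=-\tB$. In particular, $b_{jk}(s)=b_{jk}$ for $j,k\in\Iuf$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:grading}, $G\tB(s)e_k=\tB n$ for some $n\in\Z^{\Iuf}$. For $j\in\Iuf$ we have $d_jn_j=\lambda(Gf_j,\tB n)=\lambda_s(f_j,\tB(s)e_k)$, which is $-d_k(s)$ if $j=k$ and $0$ otherwise. So $n=-(d_k(s)/d_k)e_k$, and $d_k(s)/d_k$ is a positive integer. The product of these integers over all $k$ is $1$, because mutations and relabelings preserve $\prod_kd_k$.
\end{proof}

\begin{Lem}[Extreme rays]\label{lem:ray}
Let $C\subset\R^{\Iuf}$ be a strictly convex polyhedral cone. Let
\[
Z_j=\sum_{n\in C\cap\Z^{\Iuf}}z_{j,n}X^{\gamma_j+\tB n}\in\LP(t),\qquad z_{j,0}=1,\quad\gamma_j\in-f_j+\Z^{\If},
\]
for $j\in\Iuf$, be elements that commute pairwise up to powers of $v$. Let $p$ span an extreme ray of $C$, and let $r_j\geq0$ be the largest number with $z_{j,r_jp}\neq0$. Then $r_id_jp_j=r_jd_ip_i$ for all $i,j\in\Iuf$.
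\end{Lem}

\begin{proof}
The ray is a face of $C$, so discarding the terms with $n$ outside the ray is a multiplicative operation. The truncated elements therefore satisfy the same commutation relations as the $Z_j$. So do their first terms $X^{\gamma_j}$, and so do their last terms $X^{\gamma_j+r_j\tB p}$. Thus $\lambda(\gamma_i+r_i\tB p,\gamma_j+r_j\tB p)=\lambda(\gamma_i,\gamma_j)$. This is the claim, since $\lambda(\gamma_i,\tB p)=d_ip_i$.
\end{proof}

\subsection{Mutation of shifted seeds}\label{subsec:level}

Let $s$ be a shift of $t$, and fix $k\in\Iuf$. Put $t'=\mu_kt$ and $s'=\mu_ks$, and write $I_j'=X_j(s')$. Put
\[
\xi=\sum_{j\in\Iuf\setminus\{k\}}Gf_j.
\]
Since $\xi_k=0$, we have $X^\xi=X'^{\,\xi}$. Say that $Z$ has \emph{level} $r$ if $X^\xi*Z=v^{2r}Z*X^\xi$. Both $\LP(t)$ and $\LP(t')$ are graded by level, and the two gradings agree on the intersection. The monomials $X^h$ and $X'^{\,h}$ have levels $\delta(h):=\lambda(\xi,h)$ and $\delta'(h):=\lambda'(\xi,h)$. By \eqref{eq:compatible},
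\begin{equation}\label{eq:level}
\delta(\tB n)=\delta'(\tB'n)=\sum_{j\neq k}d_jn_j.
\end{equation}
In particular, $M_h$ has level $\delta(h)=\delta'(\phi h)$.

For $Z\neq0$, let $Z^\circ$ be its nonzero component of lowest level. Then $(Z_1*Z_2)^\circ=Z_1^\circ*Z_2^\circ$. If $Z$ is $g$-pointed for $t$, then $Z^\circ$ consists of the terms with exponents in $g+\N\tB e_k$, so it is $g$-pointed as well. The same holds for $t'$.

\begin{Prop}\label{prop:shift}
The seed $s'$ is a shift of $t'$. Every variable $Z$ of $s$ or $s'$ is pointed for both $t$ and $t'$, and $Z^\circ=M_h$, where $h$ is its degree for $t$.
\end{Prop}

\begin{proof}
\emph{Step 1: expansions in $t$.} Apply Lemma \ref{lem:ray} to the $I_j$, with $C=\R_{\geq0}^{\Iuf}$, $p=e_k$ and $i=k$. It gives $r_j=0$ for $j\neq k$, that is, $I_j^\circ=X^{Gf_j}=M_{Gf_j}$.

Put $b=\tB(s)e_k$ and $\eta=G[b]_+$. The product $I_k*I_k'$ is a sum of $I^{[b]_+}$ and $I^{[-b]_+}$, each multiplied by a power of $v$. These two monomials do not involve $I_k$, and their degrees are $\eta$ and $\eta+\tB e_k$ by Lemma \ref{lem:shift}. By Lemma \ref{lem:leading} and bar-invariance, $I_k'$ is pointed of degree $h=\eta-Gf_k$. Moreover, $I_k^\circ*I_k'^{\,\circ}$ has exactly the two exponents $\eta$ and $\eta+\tB e_k$.

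The exponents of $I_k^\circ$ and of $I_k'^{\,\circ}$ span segments parallel to $\tB e_k$. Measured in steps of $\tB e_k$, the lengths of these segments add up to $1$. By Lemma \ref{lem:rank_one}(1), $I_k^\circ$ is $M_{Gf_k}$ plus a combination of the $M_{Gf_k+r\tB e_k}$ with $r>0$, and each of these elements is a binomial \eqref{eq:binomial}. It follows that $I_k^\circ=M_{Gf_k}$ and $I_k'^{\,\circ}=X^h$.

We have $h_k=1$, so $X^h=M_h$. For unfrozen $i\neq k$, Lemma \ref{lem:shift} gives $h_i=-[b_{ik}]_+$. Hence $\phi h\in-f_k+\Z^{\If}$.

\emph{Step 2: expansions in $t'$.} By Step 1, for every $j\in\Iuf$ the element $I_j'^{\,\circ}$ is pointed for $t'$, of some degree $\gamma_j\in-f_j+\Z^{\If}$. It equals $X'^{\,\gamma_j}$ if $j\neq k$, and $X'^{\,\gamma_k}+X'^{\,\gamma_k+\tB'e_k}$ if $j=k$. By Lemma \ref{lem:grading}, the exponents of $I_j'$ in $t'$ have the form $\gamma_j+\tB'n$ with $n\in\Z^{\Iuf}$. By \eqref{eq:level}, each $n$ that occurs is $0$ or $e_k$, or satisfies $\sum_{i\neq k}d_in_i>0$. For small $\varepsilon>0$, the linear form
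\[
\ell(n)=\varepsilon n_k+\sum_{i\neq k}d_in_i
\]
is therefore positive on the finitely many nonzero $n$ that occur in the $I_j'$. So these vectors generate a strictly convex cone $C$.

Let $p$ span an extreme ray of $C$, and apply Lemma \ref{lem:ray} in $t'$. The ray contains a generator, so $r_i>0$ for some $i$. Then every $p_j$ is a nonnegative multiple of $p_i$. As $\ell(p)>0$, all $p_j$ are nonnegative. Thus $C\subset\R_{\geq0}^{\Iuf}$, and $I_j'$ is $\gamma_j$-pointed for $t'$. This proves that $s'$ is a shift of $t'$.

Finally, Step 1 applied to $(t',s')$ shows that $I_k$ is pointed for $t'$.
\end{proof}

\begin{Eg}[Type $A_2$]
Take $I=\Iuf=\{1,2\}$, $b_{21}=-b_{12}=1$ and $\lambda(f_1,f_2)=-1$. Then
\[
I_1=X^{-f_1}+X^{-f_1+f_2},\qquad I_2=X^{-f_2}+X^{-f_1-f_2}+X^{-f_1}.
\]
For $k=2$ we have $\xi=-f_1$ and $\delta(h)=h_2$. So $I_1^\circ=M_{-f_1}$ and $I_2^\circ=M_{-f_2}$. The new variable of the shift is $I_2'=X_2=X'^{\,-f_2}+X'^{\,f_1-f_2}$, which is $(-f_2)$-pointed for $t'$.
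\end{Eg}

\section{Triangular bases}\label{sec:triangular}

\subsection{The triangular bases}

A \emph{pointed basis} for $t$ is a $\kk$-basis $\can=\{\can_g\mid g\in\Z^I\}$ of $\cA$ such that each $\can_g$ is $g$-pointed. We write $Z\equiv Z'$ if $Z-Z'\in\sum_h\mm\can_h$. If $Z$ is $g$-pointed, then only $\can_h$ with $h\preceq g$ occur in its expansion, by Lemma \ref{lem:leading}.

\begin{Def}[Triangular bases \cite{Qin17,Qin20}]\label{def:triangular}
Let $s$ be a shift of $t$. A pointed basis $\can$ is a \emph{triangular basis} for $t$ if its elements are bar-invariant, it contains the cluster monomials of $t$ and $s$, and
\begin{equation}\label{eq:left}
[X_i*\can_g]\equiv\can_{g+f_i}\qquad(i\in I,\ g\in\Z^I).
\end{equation}
It is the \emph{common triangular basis} if it is a triangular basis for every seed, and the degrees of each basis element for adjacent seeds are related by $\phi$.
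\end{Def}

Our induction uses a more symmetric condition. Call a pointed basis \emph{$(t,s)$-triangular} if its elements are bar-invariant, $\can_0=1$, and it satisfies \eqref{eq:left} and
\begin{equation}\label{eq:right}
[\can_g*I_j]\equiv\can_{g+Gf_j}\qquad(j\in\Iuf,\ g\in\Z^I).
\end{equation}

\begin{Lem}\label{lem:iterate}
An $(t,s)$-triangular basis satisfies
\[
[X^a*\can_g*I^m]\equiv\can_{a+g+Gm}\qquad(a\in\dom,\ m\in\N^{\Iuf}),
\]
and it is a triangular basis for $t$.
\end{Lem}

\begin{proof}
Let $Z=\can_g+\sum_{h\prec g}a_h\can_h$ with $a_h\in\mm$. By \eqref{eq:signs} and \eqref{eq:left},
\begin{equation}\label{eq:step}
[X_i*Z]=[X_i*\can_g]+\sum_{h\prec g}a_hv^{\lambda(f_i,h-g)}[X_i*\can_h]\equiv\can_{g+f_i}.
\end{equation}
In the same way, $[Z*I_j]\equiv\can_{g+Gf_j}$. Notice that a bar-invariant element congruent to a basis element is equal to it. For $u\in\Z^{\If}$, the operation $[X^u*-]$ just translates the exponents of a pointed element by $u$, so it preserves bar-invariance. Hence $[X_i*\can_g]=\can_{g+f_i}$ for frozen $i$, and $[X^u*\can_g]=\can_{g+u}$ for all $u\in\Z^{\If}$. The formula now follows by multiplying one factor at a time. For $g=0$, it shows that the cluster monomials of $t$ and $s$ are congruent to basis elements. Being bar-invariant, they belong to $\can$.
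\end{proof}

\subsection{Adjacent seeds}

Let $\can$ be $(t,s)$-triangular, and keep the notation of Section \ref{subsec:level}.

\begin{Prop}[Compatibility]\label{prop:compatible}
Each $\can_g$ is $\phi g$-pointed for $t'$, and $\can_g^\circ=M_g$.
\end{Prop}

\begin{proof}
Write $h\lhd g$ if $\delta(h)>\delta(g)$ and $\phi h\prec_{t'}\phi g$. This relation is transitive. We must show that $\can_g\in M_g+\sum_{h\lhd g}\kk M_h$.

For each $g$, put $m=([-g_j]_+)_{j\in\Iuf}$ and $a=g-Gm\in\dom$, and let $N_g=[X^a*I^m]$. Since $a_km_k=0$, Proposition \ref{prop:shift} and Lemma \ref{lem:rank_one}(2) give $N_g^\circ=M_g$. Up to a power of $v$, the element $N_g$ is a product of elements that are pointed for $t'$. As its lowest component is $M_g$, it is $\phi g$-pointed for $t'$. By Lemma \ref{lem:leading} applied in $t'$,
\begin{equation}\label{eq:N}
N_g\in M_g+\sum_{h\lhd g}\kk M_h.
\end{equation}

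Now write
\[
N_g=\sum_{h\preceq_tg}a_{g,h}\can_h,\qquad\can_g=\sum_{h\preceq_tg}z_{g,h}M_h,\qquad a_{g,g}=z_{g,g}=1.
\]
The $z_{g,h}$ are bar-invariant, and $a_{g,h}\in\mm$ for $h\neq g$ by Lemma \ref{lem:iterate}. We claim that $a_{g,\eta}=z_{g,\eta}=0$ whenever $\eta\prec_tg$ and $\eta\lhd g$ fails. We argue for all $g$ at once, by induction on the distance from $g$ to $\eta$. By \eqref{eq:N}, the coefficient of $M_\eta$ in $N_g$ vanishes, so
\[
z_{g,\eta}+a_{g,\eta}+\sum_{\eta\prec_th\prec_tg}a_{g,h}z_{h,\eta}=0.
\]
By induction, a nonzero term of the last sum would give $\eta\lhd h\lhd g$. Hence $z_{g,\eta}=-a_{g,\eta}$. This element is bar-invariant and lies in $\mm$, so it is zero.
\end{proof}

\begin{Prop}[Triangularity]\label{prop:adjacent}
Relabeled by its degrees for $t'$, the basis $\can$ is $(t',s')$-triangular.
\end{Prop}

\begin{proof}
Put $V=X^{-\xi}$ and $W=[\prod_{j\in\Iuf\setminus\{k\}}I_j]$. By Proposition \ref{prop:shift}, $W$ is $\xi$-pointed for both $t$ and $t'$. Define $\Theta(Z)=V*Z*W$. Since $-\xi\in\dom$, Lemma \ref{lem:iterate} for $(t,s)$ gives
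\[
v^{2\delta(g)}\Theta(\can_g)\equiv\can_g.
\]
From now on we label $\can$ and $M$ by their degrees for $t'$, and $\preceq$ means $\preceq_{t'}$. By Proposition \ref{prop:compatible} and Lemma \ref{lem:leading}, the congruence becomes
\[
\Theta(\can_g)=v^{-2\delta'(g)}\sum_{h\preceq g}\tau_{g,h}\can_h,\qquad\tau_{g,g}=1,\quad\tau_{g,h}\in\mm\ \text{ for }h\neq g.
\]

Let $U$ be either left multiplication by some $X_i'$ or right multiplication by some $I_j'$. Let $p$ be the degree of this variable for $t'$. Put $\epsilon(g)=\lambda'(p,g)$ in the first case and $\epsilon(g)=\lambda'(g,p)$ in the second. Then
\[
U(\can_g)=v^{\epsilon(g)}\sum_{h\preceq g}u_{g,h}\can_{h+p},\qquad u_{g,g}=1.
\]
We must prove that $u_{g,\eta}\in\mm$ for $\eta\prec g$. We argue for all $g$ at once, by induction on the distance from $g$ to $\eta$. By \eqref{eq:level}, we have $\delta'(\eta-g)\geq0$.

\emph{Case 1: $\delta'(\eta-g)=0$.} Take the lowest components in the formula for $U(\can_g)$. By Propositions \ref{prop:shift} and \ref{prop:compatible}, $u_{g,\eta}$ is the coefficient of $M_{\eta+p}$ in $[X_i'*M_g]$ or in $[M_g*M_p]$, where $p_k\in\{0,-1\}$ in the second case. It lies in $\mm$ by Lemma \ref{lem:rank_one}(3), applied in $t'$.

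\emph{Case 2: $\delta'(\eta-g)>0$.} The element $V$ is a monomial of $t'$, and $W$ is a monomial of $s'$. Therefore $V*X_i'=v^{-2\delta'(p)}X_i'*V$ in the first case, and $I_j'*W=v^{-2\delta'(p)}W*I_j'$ in the second. In both cases,
\[
\Theta U=v^{-2\delta'(p)}U\Theta.
\]
Apply this to $\can_g$, compare the coefficients of $\can_{\eta+p}$, and divide by $v^{\epsilon(g)-2\delta'(g+p)}$. We get
\[
\sum_{\eta\preceq h\preceq g}v^{-2\delta'(h-g)}u_{g,h}\,\tau_{h+p,\eta+p}=\sum_{\eta\preceq h\preceq g}v^{\epsilon(h-g)}\tau_{g,h}\,u_{h,\eta}.
\]
All the displayed powers of $v$ have nonpositive exponents, by \eqref{eq:level} and by \eqref{eq:signs} for $(t',s')$. Consider the terms with $h\neq\eta$ on the left, and those with $h\neq g$ on the right. In each of them the factor $\tau$ lies in $\mm$, and the factor $u$ lies in $\Z[v^{-1}]$ by induction. The two remaining terms give
\[
\bigl(1-v^{-2\delta'(\eta-g)}\bigr)\,u_{g,\eta}\in\mm.
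\]
The first factor does not change the term of highest degree in $v$. Hence $u_{g,\eta}\in\mm$.
\end{proof}

\subsection{A criterion for the common triangular basis}

\begin{Thm}\label{thm:criterion}
Suppose that $\can$ is $(t,s)$-triangular for one seed $t$ with a shift $s$. Then every seed has a shift, and $\can$ is the common triangular basis. In particular, it contains all cluster monomials.
\end{Thm}

\begin{proof}
By Propositions \ref{prop:shift} and \ref{prop:adjacent}, the hypothesis passes from a seed to each adjacent seed, and hence to all seeds. Apply Lemma \ref{lem:iterate} and Proposition \ref{prop:compatible} in each of them.
\end{proof}

Theorem \ref{thm:criterion} is all that is needed for the main theorem. To obtain Theorem \ref{thm:one_seed}, we add that \eqref{eq:right} is automatic; compare \cite[Lemma 6.2.4]{Qin17}.

\begin{proof}[Proof of Theorem \ref{thm:one_seed}]
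Let $\can$ be a triangular basis for $t$. Since $I^m\in\can$, the calculation \eqref{eq:step} gives $[X^a*I^m]\equiv\can_{a+Gm}$ for all $a\in\dom$ and $m\in\N^{\Iuf}$. Take $N_g=\sum_ha_{g,h}\can_h$ as in the proof of Proposition \ref{prop:compatible}. Then $N_g\equiv\can_g$ and $[N_g*I_j]\equiv\can_{g+Gf_j}$. Write $[\can_h*I_j]=\sum_{\eta\preceq h}u_{h,\eta}\can_{\eta+Gf_j}$. For $\eta\prec g$, we get
\[
\sum_{\eta\preceq h\preceq g}v^{\lambda(h-g,Gf_j)}a_{g,h}u_{h,\eta}\in\mm.
\]
By \eqref{eq:signs} and induction on the distance, the terms with $h\neq g$ lie in $\mm$. So $u_{g,\eta}\in\mm$. This proves \eqref{eq:right}, and Theorem \ref{thm:criterion} applies.
\end{proof}

\section{Prerequisites on quantum unipotent subgroups}\label{sec:prereq}

We follow the conventions of \cite{Kim12,KO21} and \cite[Sections 7, 8]{Qin20}.

\subsection{Dual canonical bases}

Fix a reduced expression $w=s_{i_1}\cdots s_{i_l}$. Put $I=[1,l]$ and $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. For $c\in\N^I$, put $\beta(c)=\sum_jc_j\beta_j$. Let $<$ be the lexicographic order on $\Z^I$. It is invariant under translation.

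The algebra $\qO[N_-(w)]$ has the dual PBW basis $F^{\up}_{-1}(c)$ and the dual canonical basis $B^{\up}_{-1}(c)$. Both are indexed by $c\in\N^I$ and have weight $-\beta(c)$. Extend scalars by $v=q^{1/2}$, and let $A$ be the $\kk$-algebra spanned by the dual canonical basis. We denote its product by $*$. The rescaling map $\cor$ multiplies an element of weight $\mu$ by $q^{-(\mu,\mu)/4+(\mu,\rho)/2}$. Put
\[
B(c)=\cor B^{\up}_{-1}(c),\qquad x_j=B(f_j),\qquad F(c)=v^{\sum_{j<k}c_jc_k(\beta_j,\beta_k)}\,x_1^{c_1}*\cdots*x_l^{c_l}.
\]
The twisted dual bar involution is an anti-automorphism of $A$ that inverts $v$ and fixes every $B(c)$. We simply call it the bar involution. It sends $\cor F^{\up}_{-1}(c)$ to $F(c)$.

\begin{Thm}[{\cite[Theorems 4.27, 4.29, 6.25]{Kim12}, \cite[Proposition 4.2]{KO21}}]\label{thm:Kimura}
Let $[a,b]\subset[1,l]$ be an interval.
\begin{enumerate}
\item We have $B(c)\in F(c)+\sum_{c'}\mm F(c')$, where $c'<c$ and $\beta(c')=\beta(c)$.
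\item The $F(c)$ with $c$ supported in $[a,b]$ span a subalgebra $A_{[a,b]}$. It is also spanned by the $B(c)$ with $c$ supported in $[a,b]$.
\item Let $e\in\{0,1\}^I$ mark the positions in $[a,b]$ that carry a given letter. If $c$ is supported in $[a,b]$, then
\[
B(e)*B(c)=v^rB(c+e),\qquad B(c)*B(e)=v^{-r}B(c+e),
\]
where the integer $r$ depends on $c$ only through $\beta(c)$.
\end{enumerate}
\end{Thm}

Part (1) is the usual triangularity over $q\Z[q]$, after rescaling and applying the bar involution. Part (2) comes from the Levendorskii--Soibelman relations. Part (3) is Kimura's factorization theorem for the word $(i_a,\dots,i_b)$. Indeed, Lusztig's braid symmetries identify the algebra of this word with $A_{[a,b]}$, matching the dual root vectors. After rescaling, this identification matches the $F(c)$ and the bar involutions. It therefore matches the $B(c)$, which are characterized by (1) and bar-invariance.

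\subsection{Cluster structure}

Let $j^{\min}$ and $j^{\max}$ be the first and last positions that carry the letter $i_j$. If $j\neq j^{\max}$, let $j^+$ be the next such position after $j$. For $j\leq k$ with $i_j=i_k$, let $c[j,k]\in\{0,1\}^I$ mark the positions in $[j,k]$ that carry this letter. The elements $B(c[j,k])$ are the rescaled unipotent quantum minors. Put $\If=\{j\mid j=j^{\max}\}$.

\begin{Thm}[{\cite[Theorem 8.2]{GY17}, \cite[Theorems B, 7.3]{GY21}}]\label{thm:GY}
There is a quantum seed $t_0$ with variables $X_j=B(c[j^{\min},j])$, $j\in I$, such that $A$ is generated over $\kk$ by the cluster variables of its mutation class. Each $x_j$ is a cluster variable. The frozen variables and the elements
\[
I_k:=B(c[k^+,k^{\max}]),\qquad k\in\Iuf,
\]
are the variables of a seed $s_0$ in this class.
\end{Thm}

Thus $\cA$ is the localization of $A$ at the frozen variables. The bar involution of $A$ fixes the $X_j$, so it agrees with that of $\LP(t_0)$.

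By definition, the rescaled localized dual canonical basis $\can$ consists of the bar-invariant elements of the form $v^rX^u*B(c)$, with $r\in\Z$, $u\in\Z^{\If}$ and $c\in\N^I$. The De Concini--Procesi isomorphism identifies it with the rescaled dual canonical basis of the quantum unipotent cell $\qO[N_-^w]$, see \cite[Proposition 4.9, Theorem 4.13]{KO21}.

\begin{Eg}[$\mathfrak{sl}_3$]
For the word $(1,2,1)$, we have $X_1=x_1$, $X_2=x_2$, $X_3=B(1,0,1)$ and $I_1=x_3$. The only exchange relation reads $F(1,0,1)=v^{-1}X_1*I_1=X_3+v^{-2}X_2$.
\end{Eg}

\section{Dual canonical bases are common triangular bases}\label{sec:DCB}

In this section, pointedness refers to the seed $t_0$.

\subsection{Parametrization}

Let $\theta$ be the automorphism of $\Z^I$ with $\theta f_j=c[j^{\min},j]$. For $x\in A$, write $x\approx c$ if
\[
x\in v^{\Z}\Bigl(F(c)+\sum_{c'<c,\ \beta(c')=\beta(c)}\mm F(c')\Bigr).
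\]
By Theorem \ref{thm:Kimura}(1), we may replace $F$ by $B$ in this definition. There are two rules for products.
\begin{enumerate}
\item[(R1)] If $x\in A_{[1,j]}$, $y\in A_{[j+1,l]}$, $x\approx c$ and $y\approx c'$, then $x*y\approx c+c'$.
\item[(R2)] In the notation of Theorem \ref{thm:Kimura}(3), if $x\in A_{[a,b]}$ and $x\approx c$, then $B(e)*x\approx c+e$ and $x*B(e)\approx c+e$.
\end{enumerate}
The first holds because $F(c)*F(c')=v^{-(\beta(c),\beta(c'))}F(c+c')$ for vectors with such supports. The second follows by expanding $x$ in the basis $B$. In both cases, the power of $v$ is the same for all terms, since it depends only on weights.

\begin{Lem}\label{lem:PBW}
For $m,c\in\N^I$ and $k\in\Iuf$, we have
\[
X^m*F(c)\approx c+\theta m,\qquad F(c)*I_k\approx c+c[k^+,k^{\max}].
\]
Moreover, $X^m=B(\theta m)$.
\end{Lem}

\begin{proof}
Put $Z_0=1$ and $Z_j=X_j^{m_j}*Z_{j-1}*x_j^{c_j}\in A_{[1,j]}$. By (R1), followed by (R2) for the interval $[1,j]$, we get $Z_j\approx\sum_{i\leq j}(c_if_i+m_i\theta f_i)$ inductively. Up to a power of $v$, the element $Z_l$ is $X^m*F(c)$. For the second claim, split $F(c)$ into a factor in $A_{[1,k]}$ and a factor in $A_{[k+1,l]}$. Apply (R2) for the interval $[k+1,l]$, and then (R1). Finally, $X^m$ is bar-invariant and $X^m\approx\theta m$, so $X^m=B(\theta m)$.
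\end{proof}

\begin{Prop}\label{prop:pointed}
Both $F(c)$ and $B(c)$ are $\theta^{-1}c$-pointed.
\end{Prop}

\begin{proof}
Put $g=\theta^{-1}c$ and write $F(c)=\sum_hz_hX^h$. If all coordinates of $m$ are large, Lemma \ref{lem:PBW} gives
\[
\sum_hz_hv^{\lambda(m,h)}B(\theta(m+h))=X^m*F(c)\approx c+\theta m.
\]
So $z_g$ is a power of $v$, and every other exponent $h$ of $F(c)$ satisfies
\[
\theta h<c\qquad\text{and}\qquad z_hv^{\lambda(m,h-g)}\in z_g\mm.
\]
Up to a power of $v$, the element $F(c)$ is a product of cluster variables. So $h=g+\tB n$ for some $n\in\Z^{\Iuf}$, by Lemma \ref{lem:grading}. The second condition shows that $\lambda(m,h-g)=-\sum_kd_km_kn_k$ is bounded above as $m$ ranges over all large vectors. Hence $n\in\N^{\Iuf}$.

By the first condition, applied to each $c'<c$, the monomial $X^g$ does not occur in such an $F(c')$. Thus $z_g$ is also the coefficient of $X^g$ in $B(c)$. It is therefore bar-invariant, and $z_g=1$. This proves that $F(c)$ is $g$-pointed.

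Now apply Lemma \ref{lem:leading} to the expansion in Theorem \ref{thm:Kimura}(1). A maximal exponent of $B(c)$ other than $g$ would have a nonzero coefficient in $\mm$. This contradicts bar-invariance, so $B(c)$ is $g$-pointed.
\end{proof}

\subsection{Localization and the initial triangular basis}

By Proposition \ref{prop:pointed}, $I_k$ is pointed of degree $\theta^{-1}c[k^+,k^{\max}]=-f_k+f_{k^{\max}}$. So $s_0$ is a shift of $t_0$.

\begin{Prop}\label{prop:initial}
The basis $\can$ is $(t_0,s_0)$-triangular.
\end{Prop}

\begin{proof}
For $u\in\Z^{\If}$, the element $[X^u*B(c)]$ is obtained from $B(c)$ by translating all exponents by $u$. It is bar-invariant and pointed of degree $g=u+\theta^{-1}c$. By Theorem \ref{thm:Kimura}(3) for the interval $[1,l]$, it depends only on $g$. We denote it by $\can_g$. Every $g\in\Z^I$ arises in this way, because $\sum_{j\in\If}\theta f_j=(1,\dots,1)$. The $\can_g$ are the elements of $\can$, and they form a pointed basis of $\cA$ with $\can_0=1$.

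Translation by $u$ commutes with normalized products. So it suffices to check \eqref{eq:left} and \eqref{eq:right} for $\can_g=B(c)$. The element $[X_i*F(c)]$ is pointed of degree $\theta^{-1}c+f_i$. By Lemmas \ref{lem:PBW} and \ref{lem:leading},
\[
[X_i*F(c)]\equiv B(c+\theta f_i).
\]
By Theorem \ref{thm:Kimura}(1), Proposition \ref{prop:pointed} and Lemma \ref{lem:leading}, we have $B(c)=F(c)+\sum_{h\prec g}a_hF(\theta h)$ with $a_h\in\mm$. Using \eqref{eq:signs}, we obtain
\[
[X_i*B(c)]=[X_i*F(c)]+\sum_{h\prec g}a_hv^{\lambda(f_i,h-g)}[X_i*F(\theta h)]\equiv B(c+\theta f_i).
\]
This is \eqref{eq:left}. The same argument, with the second formula of Lemma \ref{lem:PBW} and the second inequality of \eqref{eq:signs}, gives \eqref{eq:right}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:initial} and Theorem \ref{thm:criterion}, $\can$ is the common triangular basis of $\cA$, and it contains every quantum cluster monomial. Such a monomial lies in $A$, which is spanned by the subset $\{B(c)\}$ of $\can$. It is therefore equal to some $B(c)$, that is, to a dual canonical basis element multiplied by a power of $q^{1/2}$.
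\end{proof}

\end{document}
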